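\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mto}{\multimap}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A short proof of the Morse equation]{A short proof of the Morse equation for discrete multivalued dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Batko extended the Morse equation to the Conley index of discrete multivalued dynamical systems. We give a short proof of his theorem, including its assertion on connecting orbits. The dynamical part of the proof is a single compactness argument. We also make explicit a finiteness assumption that the theorem needs: it holds automatically on absolute neighborhood retracts, and without it the equation can fail.
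\end{abstract}
\maketitle

\section{Introduction}

A dynamical system known only through samples or numerical enclosures is naturally modeled by a multivalued map. Kaczynski and Mrozek \cite{KM95} carried the Conley index \cite{C78} over to such maps. Batko and Mrozek \cite{BM16,B17} then relaxed the notion of isolation and rebuilt the index on weak index pairs, which made it applicable to sampled dynamics (cf. \cite{BMMP20}).

A Morse decomposition splits an isolated invariant set $S$ into isolated invariant sets $M_1,\dots,M_n$ and orbits running from higher to lower ones. The Poincar\'e series of the corresponding Conley indices are tied together by the Morse equation
\begin{equation}\label{eq:morse}
\sum_{i=1}^n p(t,M_i)=p(t,S)+(1+t)Q(t),
\end{equation}
in which $Q$ has nonnegative integer coefficients and detects connecting orbits. The equation is due to Conley and Zehnder \cite{CZ84} for flows and to Rybakowski and Zehnder \cite{RZ85} for semiflows. For discrete time see Franks \cite{F82} and Mrozek \cite{M91}. The multivalued version is the main theorem of Batko's paper \cite[Theorem 5.2]{B22}.

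Batko first develops repeller--attractor pairs and shows, by an induction with a case analysis, that a Morse decomposition yields a sequence of attractors. He then assembles an index triple from two weak index pairs and refers to \cite{M91} for the algebra. For connecting orbits he invokes the additivity theorem \cite[Theorem 5.3]{B17}, whose proof uses an auxiliary system on an enlarged phase space.

Here we take a shorter route. In an isolating neighborhood of $S$ we consider the closure $W$ of the set of points reachable from $M_1\cup\dots\cup M_{n-1}$ by $\eps$--chains. One passage to the limit shows that $W$ misses $M_n$ for small $\eps$. Cutting any weak index pair of $S$ along $W$ gives an index triple. If no connecting orbit leaves $M_n$, then $W$ can be made open and closed in the neighborhood, and the exact sequence of the triple splits. Neither attractor theory nor additivity is needed. From Conley theory we quote only the two facts which make the index well defined.

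The tools are classical. Trapping sets were built from $\eps$--chains by Conley \cite{C78}; for closed relations see McGehee and Wiandt \cite{McG92,MW06}. The closest precedent is the work of Franks and Richeson \cite{FR00} on continuous maps. Following Easton, they use $\eps$--chains within an isolating neighborhood, and they construct filtrations for Morse decompositions. Our Lemma \ref{lem:restrict} is essentially \cite[Proposition 4.5]{B22} and is reproved below. The final count of ranks is the usual one from \cite{CZ84}.

Our statement differs from the printed one in one respect. No finiteness assumption appears in \cite[Theorem 5.2]{B22}, and read literally that theorem is false, even for a continuous map whose indices all have finite rank (Example \ref{ex:counter}). We assume that the sets whose Poincar\'e series occur are of finite type. This is no restriction when the phase space is an absolute neighborhood retract (ANR), for instance a manifold, a finite polyhedron or a cubical set (Proposition \ref{prop:anr}).

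Section \ref{sec:prel} recalls the index. The set $W$ is constructed in Section \ref{sec:morse} and the index triple in Section \ref{sec:triples}. The Morse equation follows in Section \ref{sec:eq}. Section \ref{sec:finite} discusses the finiteness assumption and is not used in the proof.

\section{Preliminaries}\label{sec:prel}

Let $X$ be a locally compact metric space and let $F\colon X\mto X$ be upper semicontinuous with compact values. Then $F$ has a closed graph and sends compact sets to compact sets. A \emph{solution} is a map $\sigma$ from an interval of $\ZZ$ to $X$ with $\sigma(k+1)\in F(\sigma(k))$ whenever both sides are defined. It is \emph{full} if its domain is $\ZZ$. In that case $\alpha(\sigma)$ and $\omega(\sigma)$ denote its sets of limit points as $k\to-\infty$ and $k\to+\infty$, respectively.

We write $\Inv N$ for the union of the images of all full solutions in $N$. A compact set $N$ is an \emph{isolating neighborhood} if $\Inv N\subset\Int N$, and then $\Inv N$ is an \emph{isolated invariant set}. A set $Y\subset N$ is \emph{positively invariant in $N$} if $F(Y)\cap N\subset Y$. Inclusions and set operations on pairs are understood componentwise.

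By $H^*$ we mean Alexander--Spanier cohomology with coefficients in a principal ideal domain $\Lambda$, such as $\ZZ$ or a field. \emph{Excision} refers to the fact that an inclusion $E\subset E'$ of closed pairs in $X$ with $E_1\setminus E_2=E'_1\setminus E'_2$ induces an isomorphism in $H^*$ (cf. \cite[Theorem 6.6.5]{S66}).

As in \cite{BM16,B22}, we assume that $F$ is determined by a given morphism (cf. \cite{G76}). That is, $F(x)=v(u^{-1}(x))$ for continuous maps $u,v\colon Z\to X$, where $u$ is a Vietoris map. For closed pairs with $F(E)\subset E'$ this defines $F^*:=(u^*)^{-1}v^*\colon H^*(E')\to H^*(E)$. These homomorphisms commute with those induced by inclusions and with the connecting homomorphisms of triples.

\begin{defn}
Let $N$ be compact. A pair $E=(E_1,E_2)$ of compact sets $E_2\subset E_1\subset N$ is \emph{admissible in $N$} if both sets are positively invariant in $N$ and $E_1\setminus E_2\subset\Int N$. It is a \emph{weak index pair} for $\Inv N$ in $N$ if, in addition, $\Inv N\subset\Int(E_1\setminus E_2)$.
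\end{defn}

This agrees with \cite[Definition 4.7]{BM16}. The further condition imposed there, $E_1\cap\cl(F(E_1)\setminus E_1)\subset E_2$, is automatic: $F(E_1)\setminus E_1$ misses $N$, so its closure misses $\Int N\supset E_1\setminus E_2$.

For $E$ admissible in $N$ put
$$
T_N(E):=(E_1\cup(X\setminus\Int N),\,E_2\cup(X\setminus\Int N)).
$$
Then $F(E)\subset T_N(E)$, and the inclusion $i\colon E\to T_N(E)$ is an excision. The \emph{index map} of $E$ is the endomorphism $I_E:=F^*\circ(i^*)^{-1}$ of $H^*(E)$.

For a $\Lambda$--module $V$ with an endomorphism $f$ put
$$
\overline V:=V\Big/\bigcup_{k\geq1}\ker f^k,\qquad L(V):=\bigcap_{k\geq1}f^k(\overline V).
$$
Then $f$ acts injectively on $\overline V$ and bijectively on $L(V)$. The functor $L$ is the \emph{Leray functor} of \cite{M90}.

\begin{thm}[{\cite[Theorems 4.12 and 6.4]{BM16}}]\label{thm:BM}
Let $N$ be an isolating neighborhood of $S$.
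\begin{itemize}
\item[(i)] There is a weak index pair $P$ in $N$, with $P_1\setminus P_2$ in any prescribed neighborhood of $S$. For this $F$ need not be determined by a morphism.
\item[(ii)] Up to isomorphism, $C^*(S):=L(H^*(P),I_P)$ does not depend on $N$ or $P$.
\end{itemize}
\end{thm}

The graded module $C^*(S)$, with its automorphism, is the \emph{Conley index} of $S$. Its \emph{Poincar\'e series} is $p(t,S):=\sum_{q\geq0}\rank C^q(S)\,t^q$. We say that $(V,f)$ is of \emph{finite type} if $\overline V$ is finitely generated. An admissible pair $E$ is of finite type if $(H^q(E),I_E)$ is so for every $q$, and $S$ is of finite type if all its weak index pairs are. By Lemma \ref{lem:one}, it is enough to test one pair.

\section{Morse decompositions and trapping sets}\label{sec:morse}

\begin{defn}[cf. {\cite[Definition 3.1]{B22}}]
Pairwise disjoint isolated invariant subsets $M_1,\dots,M_n$ of an isolated invariant set $S$ form a \emph{Morse decomposition} of $S$ if every full solution $\sigma$ in $S$ either lies in some $M_i$, or satisfies $\alpha(\sigma)\subset M_i$ and $\omega(\sigma)\subset M_j$ for some $j<i$. In the latter case we call $\sigma$ a \emph{connection from $M_i$}.
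\end{defn}

Fix such a decomposition. As in \cite{B22}, the associated attractors are the sets $\emptyset=A_0\subset A_1\subset\dots\subset A_n=S$, where $A_i$ is the union of the images of all full solutions $\sigma$ in $S$ with $\alpha(\sigma)\subset M_1\cup\dots\cup M_i$. We abbreviate
$$
B:=M_1\cup\dots\cup M_{n-1},\qquad A:=A_{n-1}.
$$
Note that $B\subset A$.

Let $N$ be an isolating neighborhood of $S$. A full solution $\sigma$ in $N$ lies in $S$, so the definitions give
\begin{equation}\label{eq:limits}
\begin{aligned}
\alpha(\sigma)\cap M_n=\emptyset\ &\Longrightarrow\ \sigma(\ZZ)\subset A,\\
\omega(\sigma)\cap B=\emptyset\ &\Longrightarrow\ \sigma(\ZZ)\subset M_n.
\end{aligned}
\end{equation}
Both $A$ and $M_n$ are unions of images of full solutions. Hence, for a compact set $K$,
\begin{equation}\label{eq:inv}
\begin{aligned}
A\subset K\subset N\setminus M_n\ &\Longrightarrow\ \Inv K=A,\\
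M_n\subset K\subset N\setminus B\ &\Longrightarrow\ \Inv K=M_n.
\end{aligned}
\end{equation}

An \emph{$\eps$--chain} is a map $\sigma$ from an interval of $\ZZ$ to $N$ such that each point $(\sigma(k),\sigma(k+1))$ is at distance less than $\eps$ from the graph of $F$, in the maximum metric of $X\times X$. Since $N$ is compact and the graph is closed, the diagonal argument yields the following.
\begin{itemize}
\item[$(*)$] If $\eps_m\to0$ and $\sigma_m$ is an $\eps_m$--chain defined at least on $[-m,m]$, then a subsequence of $(\sigma_m)$ converges pointwise to a full solution in $N$.
\end{itemize}
This holds for any compact set $N$, and shows in particular that $\Inv N$ is compact.

\begin{lem}\label{lem:trap}
There is a compact set $W\subset N\setminus M_n$, positively invariant in $N$, with $A\subset\Int W$.
\end{lem}

\begin{proof}
We claim that for some $\eps>0$ no $\eps$--chain leads from $B$ to $M_n$. Otherwise, for each $m$ take such a chain with $\eps=1/m$, and extend it to a chain $\sigma_m\colon\ZZ\to N$ by a backward solution in $B$ and a forward solution in $M_n$. Let $U$ be an open neighborhood of $M_n$ with $\cl U\cap B=\emptyset$. Shift time so that $0$ is the last moment at which $\sigma_m$ is outside $U$. By $(*)$ we get a full solution $\sigma$ in $N$ with $\sigma(0)\notin U$ and $\sigma(k)\in\cl U$ for all $k>0$. By \eqref{eq:limits} it lies in $M_n\subset U$, a contradiction.

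Fix $\eps$ as in the claim. Let $O$ be the set of endpoints of all finite $\eps$--chains which start in $B$ and have at least two terms, and put $W:=\cl O$. The set $O$ is open in $N$ and misses $M_n$. It contains $B$, as each point of $B$ has a predecessor in $B$. Moreover,
\begin{equation}\label{eq:trap}
F(W)\cap N\subset O.
\end{equation}
Indeed, if $x\in W$ and $y\in F(x)\cap N$, then some $\eps$--chain from $B$ ends at distance less than $\eps$ from $x$, and $y$ can be appended to it.

By \eqref{eq:trap}, $W$ is positively invariant in $N$. It misses $M_n$, because each point of $M_n$ has a successor in $M_n\subset N\setminus O$. Finally, a full solution in $S$ with $\alpha(\sigma)\subset B$ visits $O$ at arbitrarily early times, so it lies in $O$ by \eqref{eq:trap}. Thus $A\subset O\cap\Int N\subset\Int W$.
\end{proof}

\begin{cor}\label{cor:Ai}
Each $A_i$ is an isolated invariant set with the Morse decomposition $M_1,\dots,M_i$, whose associated attractors are $A_0,\dots,A_i$.
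\end{cor}

\begin{proof}
By \eqref{eq:inv}, $\Inv W=A\subset\Int W$, so $A$ is an isolated invariant set. The full solutions in $A$ are exactly the full solutions in $S$ with $\alpha(\sigma)\subset B$. This proves the assertion for $i=n-1$, and downward induction gives the rest.
\end{proof}

\section{Index triples}\label{sec:triples}

We say that an admissible pair \emph{represents} an isolated invariant set if its index map is conjugate to that of a weak index pair for this set.

\begin{lem}[cf. {\cite[Proposition 4.5]{B22}}]\label{lem:restrict}
Let $E$ be admissible in $N$, and let $K\subset N$ be a compact set with
$$
\Inv K\subset\Int(E_1\setminus E_2)\quad\text{and}\quad E_1\setminus E_2\subset\Int K.
$$
Then $E\cap K$ is a weak index pair in $K$ whose index map is conjugate to $I_E$. In particular, $E$ represents $\Inv K$.
\end{lem}

\begin{proof}
The sets $E_j\cap K$ are positively invariant in $K$, and their difference is $E_1\setminus E_2$. So they form a weak index pair in $K$. The inclusions $a\colon E\cap K\to E$ and $b\colon T_N(E)\to T_K(E\cap K)$ are excisions. With $F^*,i^*\colon H^*(T_N(E))\to H^*(E)$ as before, naturality gives
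$$
I_{E\cap K}=(a^*F^*b^*)(a^*i^*b^*)^{-1}=a^*I_E(a^*)^{-1},
$$
as required.
\end{proof}

Call a triple $P_0\supset P_1\supset P_2$ \emph{admissible in $N$} if its three pairs are. Both $F$ and the inclusion map such a triple into the triple of the sets $P_j\cup(X\setminus\Int N)$. Therefore the index maps commute with all arrows of the exact sequence
\begin{equation}\label{eq:les}
\cdots\to H^q(P_0,P_1)\to H^q(P_0,P_2)\to H^q(P_1,P_2)\xrightarrow{\ \delta\ }H^{q+1}(P_0,P_1)\to\cdots
\end{equation}

\begin{thm}\label{thm:triple}
There is an admissible triple such that $(P_0,P_2)$, $(P_1,P_2)$ and $(P_0,P_1)$ represent $S$, $A$ and $M_n$, respectively. If there is no connection from $M_n$, it can be chosen so that $\delta=0$ in \eqref{eq:les}.
\end{thm}

\begin{proof}
Take $N$ and $W$ as in Lemma \ref{lem:trap}, and an open neighborhood $U$ of $M_n$ with $\cl U\subset N\setminus W$. Let $(P_0,P_2)$ be a weak index pair in $N$ and put
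$$
P_1:=P_2\cup(P_0\cap W),\qquad D:=P_0\setminus P_2.
$$
Unions and intersections preserve positive invariance, so the triple is admissible in $N$. We have $P_1\setminus P_2=D\cap W$ and $P_0\setminus P_1=D\setminus W$. Since $S\subset\Int D$ and $D\subset\Int N$, we obtain from \eqref{eq:inv} that
\begin{align*}
\Inv(N\setminus U)&=A\subset\Int(D\cap W), & D\cap W&\subset\Int(N\setminus U),\\
\Inv(N\setminus\Int W)&=M_n\subset\Int(D\setminus W), & D\setminus W&\subset\Int(N\setminus\Int W).
\end{align*}
Lemma \ref{lem:restrict}, with $K=N\setminus U$ and with $K=N\setminus\Int W$, gives the first assertion.

If there is no connection from $M_n$, then $S=A\cup M_n$. Hence $W\cup\cl U$ is an isolating neighborhood of $S$, and we may run the construction with this set as $N$, keeping $W$ and $U$. Now $P_0\cap W$ is open and closed in $P_0$, so the composition of restrictions
$$
H^*(P_0,P_2)\to H^*(P_1,P_2)\to H^*(P_0\cap W,P_2\cap W)
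$$
is onto. The second arrow is an isomorphism by excision. Thus the first is onto, that is, $\delta=0$.
\end{proof}

\section{Morse equation}\label{sec:eq}

It remains to count ranks. Let $\KK$ be the field of fractions of $\Lambda$.

\begin{lem}\label{lem:exact}
The functor $\KK\otimes L$ preserves exact sequences of modules with endomorphisms, provided all terms are of finite type.
\end{lem}

\begin{proof}
Let $(V,f)$ be of finite type. On the finite dimensional space $\KK\otimes\overline V$ the map $f$ is injective, hence bijective. So this space is the direct limit of $\KK\otimes V\xrightarrow{f}\KK\otimes V\xrightarrow{f}\cdots$, and $V\mapsto\KK\otimes\overline V$ preserves exactness. If $\Lambda$ is a field, then $L(V)=\overline V$ and we are done.

In general, $L(V)$ consists of those $w\in\overline V$ for which $g(f)w=0$ for some $g\in\Lambda[x]$ with $g(0)=1$ (a case of Krull's intersection theorem). Indeed, writing $g=1-xh$, we get $w=f^kh(f)^kw$ for all $k$. Conversely, the Cayley--Hamilton theorem for $f^{-1}$ on the finitely generated module $L(V)$ provides such a $g$. Thus $\KK\otimes L(V)$ is the sum of the primary components of $(\KK\otimes\overline V,f)$ belonging to the irreducible polynomials that divide some element of $1+x\Lambda[x]$. Passing to a fixed family of primary components preserves exactness.
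\end{proof}

\begin{thm}[cf. {\cite[Theorem 5.2]{B22}}]\label{thm:main}
Let $M_1,\dots,M_n$ be a Morse decomposition of an isolated invariant set $S$, and let the sets $M_i$ and $A_i$ be of finite type. Then there are power series $Q_1,\dots,Q_n$ with nonnegative integer coefficients such that
\begin{equation}\label{eq:Qi}
p(t,M_i)+p(t,A_{i-1})=p(t,A_i)+(1+t)Q_i(t),
\end{equation}
and the Morse equation \eqref{eq:morse} holds with $Q=Q_1+\dots+Q_n$. If $Q_i\neq0$, then some full solution $\sigma$ in $S$ satisfies $\alpha(\sigma)\subset M_i$ and $\omega(\sigma)\subset M_j$ with $j<i$.
\end{thm}

\begin{proof}
Since $A_1=M_1$ and $p(t,A_0)=0$, we take $Q_1=0$. For $i>1$, Corollary \ref{cor:Ai} allows us to apply Theorem \ref{thm:triple} to the decomposition $M_1,\dots,M_i$ of $A_i$. Write $C_\KK^q:=\KK\otimes C^q$. By Lemma \ref{lem:exact}, sequence \eqref{eq:les} yields an exact sequence of finite dimensional spaces
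$$
\cdots\to C_\KK^q(M_i)\to C_\KK^q(A_i)\to C_\KK^q(A_{i-1})\xrightarrow{\ \delta^q\ }C_\KK^{q+1}(M_i)\to\cdots
$$
Put $d_q:=\rank\delta^q$ and $d_{-1}:=0$. Then
$$
\dim C_\KK^q(A_i)=\bigl(\dim C_\KK^q(M_i)-d_{q-1}\bigr)+\bigl(\dim C_\KK^q(A_{i-1})-d_q\bigr),
$$
which is \eqref{eq:Qi} with $Q_i(t):=\sum_q d_qt^q$. Adding these equations gives \eqref{eq:morse}. The series $Q_i$ is determined by \eqref{eq:Qi}, so it does not depend on the triple. If there is no connection from $M_i$, a triple with $\delta=0$ shows that $Q_i=0$.
\end{proof}

\section{Finite type}\label{sec:finite}

The finiteness assumption in Theorem \ref{thm:main} cannot be dropped, nor replaced by finiteness of the ranks of the indices.

\begin{ex}\label{ex:counter}
Let $X:=\{0\}\cup\{\pm2^{-k}\mid k\geq0\}$. Define a continuous surjection $F\colon X\to X$ by $F(\pm1):=\pm1$ and $F(x):=2x$ otherwise. The sets $M_1:=\{-1,1\}$ and $M_2:=\{0\}$ form a Morse decomposition of $S=X$. The compact open sets $M_1$, $X\setminus M_1$ and $X$ isolate $M_1$, $M_2$ and $S$, respectively, and in each such set $N$ the pair $(N,\emptyset)$ is a weak index pair. All cohomology is in degree $0$, and clearly $p(t,M_1)=2$.

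For $S$, the index map is the injection $\varphi\mapsto\varphi\circ F$ on the locally constant functions $X\to\Lambda$. For $M_2$, it is the same map on those functions that vanish on $M_1$. A function in the image of the $k$-th iterate is constant on $\{x\geq2^{-k}\}$ and on $\{x\leq-2^{-k}\}$. So a function in all these images is constant, by continuity at $0$. Hence $p(t,S)=1$ and $p(t,M_2)=0$. Equation \eqref{eq:morse} becomes $2=1+(1+t)Q(t)$, which forces $Q(t)=1-t+t^2-\cdots$.
\end{ex}

We now show that this cannot happen on an ANR. The first step compares pairs in the manner of \cite[Section 5]{BM16}.

\begin{lem}\label{lem:one}
If one weak index pair for $S$ is of finite type, then all are.
\end{lem}

\begin{proof}
Let $N$ isolate $S$. We first show that $I_E$ is nilpotent if $E$ is admissible in $N$ and $\cl(E_1\setminus E_2)\cap S=\emptyset$. The compact sets $Y_0:=E_1$, $Y_{k+1}:=E_2\cup(F(Y_k)\cap N)$ decrease and are positively invariant in $N$. Each point of $Y_k\setminus E_2$ ends a solution with $k+1$ terms in $E_1\setminus E_2$. By $(*)$ such solutions have bounded length, so $Y_k=E_2$ for large $k$. The index map of $(Y_k,Y_{k+1})$ is zero, because $F(Y_k)\subset Y_{k+1}\cup(X\setminus N)$. Nilpotency follows by induction from \eqref{eq:les} for the triples $(Y_0,Y_k,Y_{k+1})$.

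Next, suppose that one of the three index maps in \eqref{eq:les} is nilpotent. The modules of the other two pairs are then joined by arrows $(V,f)\to(V',f')$ on whose kernels and cokernels the endomorphisms are nilpotent. Such an arrow embeds $\overline V$ in $\overline{V'}$, and the image contains $(f')^k(\overline{V'})\cong\overline{V'}$ for some $k$. So if one of these two pairs is of finite type, then so is the other.

Let $P'\subset P$ be weak index pairs in $N$, and consider the admissible triples $(P'_1,P'_1\cap P_2,P'_2)$ and $(P_1,P'_1\cup P_2,P_2)$. The pairs $(P'_1\cap P_2,P'_2)$ and $(P_1,P'_1\cup P_2)$ have nilpotent index maps by the first paragraph. The pairs $(P'_1,P'_1\cap P_2)$ and $(P'_1\cup P_2,P_2)$ have conjugate index maps by excision. Hence $P'$ is of finite type if and only if $P$ is.

Any two weak index pairs in $N$ can be compared through their intersection, which is again a weak index pair. Finally, if $N'$ also isolates $S$, then by Theorem \ref{thm:BM}(i) and Lemma \ref{lem:restrict} each of $N$, $N'$ has a weak index pair whose index map is conjugate to that of a weak index pair in $N\cap N'$.
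\end{proof}

\begin{prop}\label{prop:anr}
If $X$ is an ANR, then every isolated invariant set is of finite type.
\end{prop}

\begin{proof}
Let $N$ be an isolating neighborhood. Enlarge the graph of $F$ by the compact set $\{(x,y)\in N\times N\mid\dist(y,F(x))\leq\eps\}$. This gives an upper semicontinuous map $G$ with compact values. By $(*)$, for small $\eps>0$ no full solution for $G$ in $N$ meets the boundary of $N$. So Theorem \ref{thm:BM}(i) provides a weak index pair $P$ for $G$ in $N$. It is also a weak index pair for $F$, and the $\eps$--neighborhood of $F(P_j)$ lies in $P_j\cup(X\setminus N)$. Put $E:=F(P)$ and choose a compact pair $E'$ with $E\subset\Int E'$ and $E'\subset\Int T_N(P)$. The map $F^*\colon H^q(T_N(P))\to H^q(P)$ factors through the restriction $H^q(T_N(P))\to H^q(E)$. It suffices to show that this restriction has a finitely generated image.

An open subset of $X$ is an ANR, so it is homotopy dominated by a simplicial complex (cf. \cite[Chapters III and IV]{H65}). Thus, if $Y$ is compact and $Y\subset\Int Y'$, the inclusion $Y\to Y'$ factors up to homotopy through a finite complex, and $H^q(Y')\to H^q(Y)$ has a finitely generated image.

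Let $J$ be the image of $H^q(T_N(P))$ in $H^q(E')$. By the last remark, the image of $J$ in $H^q(E'_1)$ is finitely generated. Hence $J$ is contained in the sum of a finitely generated module and $\delta H^{q-1}(E'_2)$. The latter has a finitely generated image in $H^q(E)$, by the same remark applied to $E_2\subset\Int E'_2$. Therefore so does $J$.
\end{proof}

Consequently, on a locally compact ANR the conclusions of Theorem \ref{thm:main} hold for every Morse decomposition of every isolated invariant set.

\begin{thebibliography}{99}

\bibitem{B17} B. Batko, Weak index pairs and the Conley index for discrete multivalued dynamical systems. Part II: properties of the index, \emph{SIAM J. Appl. Dyn. Syst.} 16 (2017), 1587--1617.

\bibitem{B22} B. Batko, The Morse equation in the Conley index theory for discrete multivalued dynamical systems, arXiv:2202.00152 (2022).

\bibitem{BMMP20} B. Batko, K. Mischaikow, M. Mrozek and M. Przybylski, Conley index approach to sampled dynamics, \emph{SIAM J. Appl. Dyn. Syst.} 19 (2020), 665--704.

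\bibitem{BM16} B. Batko and M. Mrozek, Weak index pairs and the Conley index for discrete multivalued dynamical systems, \emph{SIAM J. Appl. Dyn. Syst.} 15 (2016), 1143--1162.

\bibitem{C78} C. Conley, \emph{Isolated Invariant Sets and the Morse Index}, CBMS Regional Conf. Ser. in Math. 38, Amer. Math. Soc., Providence, 1978.

\bibitem{CZ84} C. Conley and E. Zehnder, Morse-type index theory for flows and periodic solutions for Hamiltonian equations, \emph{Comm. Pure Appl. Math.} 37 (1984), 207--253.

\bibitem{F82} J. Franks, \emph{Homology and Dynamical Systems}, CBMS Regional Conf. Ser. in Math. 49, Amer. Math. Soc., Providence, 1982.

\bibitem{FR00} J. Franks and D. Richeson, Shift equivalence and the Conley index, \emph{Trans. Amer. Math. Soc.} 352 (2000), 3305--3322.

\bibitem{G76} L. G\'orniewicz, Homological methods in fixed point theory of multi-valued maps, \emph{Dissertationes Math.} 129 (1976).

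\bibitem{H65} S.-T. Hu, \emph{Theory of Retracts}, Wayne State University Press, Detroit, 1965.

\bibitem{KM95} T. Kaczynski and M. Mrozek, Conley index for discrete multi-valued dynamical systems, \emph{Topology Appl.} 65 (1995), 83--96.

\bibitem{McG92} R. McGehee, Attractors for closed relations on compact Hausdorff spaces, \emph{Indiana Univ. Math. J.} 41 (1992), 1165--1209.

\bibitem{MW06} R. McGehee and T. Wiandt, Conley decomposition for closed relations, \emph{J. Difference Equ. Appl.} 12 (2006), 1--47.

\bibitem{M90} M. Mrozek, Leray functor and cohomological Conley index for discrete dynamical systems, \emph{Trans. Amer. Math. Soc.} 318 (1990), 149--178.

\bibitem{M91} M. Mrozek, The Morse equation in Conley's index theory for homeomorphisms, \emph{Topology Appl.} 38 (1991), 45--60.

\bibitem{RZ85} K. P. Rybakowski and E. Zehnder, A Morse equation in Conley's index theory for semiflows on metric spaces, \emph{Ergodic Theory Dynam. Systems} 5 (1985), 123--143.

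\bibitem{S66} E. H. Spanier, \emph{Algebraic Topology}, McGraw-Hill, New York, 1966.

\end{thebibliography}
\end{document}
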